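# Memory Lower Bounds for Tensor PCA via Orthogonality and Gaussian Concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudeja and Hsu proved that an algorithm for order-$k$ Tensor PCA in dimension $d$ cannot beat random guessing if the product of its sample size, number of passes and memory is polynomially smaller than $d^{\lceil (k+1)/2\rceil}$. This paper gives a short proof of their theorem. The proof shows that, in a Gaussian location model with a bounded signal, what a memory bounded algorithm can learn is controlled by the largest eigenvalue of the signal's covariance. For Tensor PCA, this eigenvalue is bounded by counting tuples of indices. Beyond elementary probability, the only tool is concentration for Lipschitz functions of a Gaussian vector. The lower bound for asymmetric Tensor PCA follows from the same argument.

## 1 Introduction

In Tensor PCA, the known efficient estimators need far more data than is information-theoretically necessary. One way to explain such a gap is to restrict a resource, such as memory, and prove an unconditional lower bound. Dudeja and Hsu [7] did this for algorithms that make $T$ passes over $N$ samples while storing $s$ bits. This class contains the usual implementations of the power method and of gradient descent.

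Their bound is simple to state, but its proof is long. It combines an information bound for communication protocols with a detailed harmonic analysis of the likelihood ratio. The purpose of this paper is to replace both parts with short arguments.

### 1.1 Our Contributions

#### 1.1.1 Tensor Principal Component Analysis

In order-$k$ Tensor PCA ($k$-TPCA) [13], each sample is $\lambda v^{\otimes k}$ plus standard Gaussian noise, where $v\in\mathbb R^d$ is an unknown unit vector. We give a new proof of the main theorem of [7] (Theorem 1 in Section 4).

**Informal Result 1.** *If $\lambda\lesssim 1$ and $N\lambda^2\cdot T\cdot s\ll d^{\lceil (k+1)/2\rceil}$, then no algorithm for $k$-TPCA does better than a random guess.*

The exponent and the probability bound are those of [7], for every $k\ge2$. The original statement assumes $\lambda\asymp1$; the proof here also allows $\lambda\to0$.

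#### 1.1.2 Asymmetric Tensor PCA

In the asymmetric problem ($k$-ATPCA), the signal is an arbitrary rank-one tensor of norm $\lambda$. A change of prior gives the second theorem of [7] (Theorem 2 in Section 5).

**Informal Result 2.** *If $\lambda\lesssim1$ and $N\lambda^2\cdot T\cdot s\ll d^{k}$, then no algorithm for $k$-ATPCA does better than a random guess.*

We do not treat the other two problems in [7], Non-Gaussian Component Analysis and Canonical Correlation Analysis, which are not Gaussian location models.

### 1.2 Proof Techniques

Let $Y$ be the list of all memory states. We compare the law of $Y$ under the true signal with its law when the signal is replaced by its prior mean. There are three steps.

1. The likelihood ratio of $Y$ is a product with one factor per sample. These factors are *uncorrelated*, however many passes are made. Hence the product is close to $1$ when the variances of the factors have a small sum.
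2. Cap the likelihood ratio of one sample at a level $R$. Viewed as a map from the sample to $L^2$ of the prior, it is then *$R\sigma$-Lipschitz*, where $\sigma^2$ is the largest eigenvalue of the signal's covariance. Gaussian concentration bounds the average variance of each capped factor by $O(R^2\sigma^2Ts)$. A cap $R=d^{o(1)}$ is high enough.
3. For $k$-TPCA, a counting argument gives $\sigma^2\le k!\,\lambda^2d^{-\lceil (k+1)/2\rceil}$.

### 1.3 Related Work

#### 1.3.1 Hardness of Tensor PCA

The model is due to Montanari and Richard [13], and [7] surveys the evidence for its hardness. The original proof in [7] is the only earlier proof of Theorem 1 that we know of. We use the same prior, and we compare the two arguments in Section 3.4. Fourier computations on the hypercube, related to our third step, appear in [7] and in the statistical query lower bounds of [6].

#### 1.3.2 Memory and Communication Lower Bounds

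The passage from memory to communication is due to Alon, Matias and Szegedy [1]. It was applied to inference by Shamir [14] and by Dagan and Shamir [5]. The usual tool for separating the contributions of different machines is Jayram's Hellinger cut-and-paste inequality [11]. It is used by Braverman et al. [4], in [7], and in the recent works of Garg et al. [8] and Kazemi and Jog [12]. Our first step replaces it. That step is a finite-difference analog of the machine-by-machine decomposition of Fisher information used by Barnes, Han and Özgür [2].

Bounding a conditional mean through a concentration inequality is the "geometric inequality" method of Han, Özgür and Weissman [9]; see also [2]. The idea of applying it in $L^2$ of the prior comes from [7]. Truncation of likelihood ratios is also standard [4, 5, 8]. The closest instance is the treatment of $k$-ATPCA in [7, Appendix C]. There the possible signals are orthogonal, so the truncated ratios are independent and Hoeffding's inequality applies. Our second step shows that a continuous cap makes independence unnecessary.

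## 2 Statistical Inference and Computational Constraints

### 2.1 Notation

We identify order-$k$ tensors with vectors in $\mathbb R^{d^k}$, with the Euclidean inner product and norm. We write $[n]=\{1,\dots,n\}$, $x\wedge y=\min(x,y)$ and $x_+=\max(x,0)$. Logarithms are natural. For a probability measure $\pi$, the norm of $L^2(\pi)$ is $\|\cdot\|_\pi$. Total variation distance is $d_{\mathsf{TV}}(\mathbb P,\mathbb Q)=\sup_A|\mathbb P(A)-\mathbb Q(A)|$.

Asymptotic notation refers to $d\to\infty$ with $k$ fixed. The symbols $\lesssim$ and $\asymp$ hide constants, and $a\ll b$ means $a\lesssim d^{-c}b$ for some constant $c>0$. The normalized overlap of any vector with the zero vector is taken to be $0$.

### 2.2 Memory Bounded Estimators and Transcripts

**Definition 1 (Memory bounded algorithm [7]).** An algorithm with *resource profile* $(N,T,s)$ keeps a state in $\{0,1\}^s$, initially zero. In pass $t\in[T]$ it reads $X_1,\dots,X_N$ in order, and on reading $X_i$ it performs the update
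$$\mathtt{state}\gets f_{t,i}(\mathtt{state},X_i).$$
Its output $\hat V$ is a function of the last state. The maps $f_{t,i}$ are arbitrary measurable functions.

Our bounds are uniform over algorithms, so they extend to randomized algorithms by conditioning on the random seed. We use only two properties of the computation.

**Definition 2 ($b$-bit transcript).** A measurable function $Y=Y(X_1,\dots,X_N)$ with finitely many values is a *$b$-bit transcript* if:

- **(T1)** every level set $\{Y=y\}$ is a product set $A_1\times\dots\times A_N$;
- **(T2)** when all samples but one are fixed, $Y$ takes at most $2^b$ values.

**Fact 1 (cf. [1, 5, 14]).** *For an algorithm with resource profile $(N,T,s)$, the list $Y$ of the $NT$ states produced by its updates is a $Ts$-bit transcript.*

*Proof.* By induction on the updates, $Y=y$ holds exactly when each update sends the preceding state listed in $y$ to the next one. Each of these conditions involves a single sample, which gives (T1). If all samples except $X_i$ are fixed, the $T$ states produced on reading $X_i$ determine the rest of the list. This gives (T2). ∎

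The same reasoning applies to any deterministic blackboard protocol in which each machine holds one sample and writes $b$ bits.

## 3 Lower Bounds for Distributed Estimation Protocols

### 3.1 Information Bound for Gaussian Location Models

Let $\pi$ be a prior on a finite set of parameters $V$, each with a mean vector $\theta_V\in\mathbb R^D$. Put $\bar\theta=\int\theta_V\,\pi(\mathrm dV)$. We write $\mathbb P_V$ for the law of $Y$ when the samples are i.i.d. $\mathcal N(\theta_V,I)$, and $\mathbb P_0$ for its law when they are i.i.d. $\mathcal N(\bar\theta,I)$.

**Proposition 1.** *Let $\rho,\sigma>0$. Suppose that $\|\theta_V-\bar\theta\|\le\rho$ for all $V$, and that $\operatorname{Var}_\pi\langle\theta_V,u\rangle\le\sigma^2\|u\|^2$ for all $u\in\mathbb R^D$. Then, for every $b$-bit transcript and every $a>0$,*
$$
\int d_{\mathsf{TV}}(\mathbb P_V,\mathbb P_0)\,\pi(\mathrm dV)\;\le\;4e^{\rho a+\rho^2/2}\,\sigma\sqrt{Nb}\;+\;3Ne^{-a^2/2}.
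$$

The proof, given in Appendix A.1, combines the lemmas of the next two subsections. We apply the proposition in the following form.

**Corollary 1.** *Suppose that $\|\theta_V\|=\lambda$ for all $V$, with $0<\lambda\lesssim1$, and that the variance hypothesis above holds with $\sigma^2\lesssim\lambda^2d^{-\kappa}$. Consider algorithms with $N\lambda^2\asymp d^\eta$, $T\asymp d^\tau$ and $s\asymp d^\mu$, where the exponents are constants satisfying $\eta+\tau+\mu<\kappa$. Then, for any sets of transcripts $\mathcal E_V$,*
$$
\int\mathbb P_V(\mathcal E_V)\,\pi(\mathrm dV)\le\max_y\,\pi\{V:y\in\mathcal E_V\}+o(1).
$$

*Proof.* Apply Proposition 1 with $b=Ts$, $\rho=2\lambda$ and $a=\sqrt{2\log(Nd)}$. The second term equals $3/d$. For the first term, observe that
$$\lambda^2\log(Nd)=\lambda^2\log(N\lambda^2d)+\lambda^2\log(1/\lambda^2)=O(\log d).$$
Hence $e^{\rho a+\rho^2/2}=e^{O(\sqrt{\log d})}=d^{o(1)}$, while $\sigma^2Nb\lesssim d^{\eta+\tau+\mu-\kappa}$. So the average total variation distance tends to $0$, and replacing $\mathbb P_V$ by $\mathbb P_0$ costs $o(1)$. Finally,
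$$\int\mathbb P_0(\mathcal E_V)\,\pi(\mathrm dV)=\sum_y\mathbb P_0(y)\,\pi\{V:y\in\mathcal E_V\}\le\max_y\,\pi\{V:y\in\mathcal E_V\}.\qquad∎$$

### 3.2 Orthogonality

The first lemma reduces the problem to one sample at a time. It uses only (T1), and the samples need not be Gaussian.

**Lemma 1.** *Let $\nu$ and $\nu_0$ be probability measures such that $\nu$ has density $L$ with respect to $\nu_0$. Let $\mathbb P$ and $\mathbb P_0$ be the laws of a transcript $Y$ under i.i.d. sampling from $\nu$ and $\nu_0$, and let $\mathbb E_0$ denote expectation in the latter case. For a bounded function $\ell$ with $0\le\ell\le L$, define*
$$
\epsilon=1-\mathbb E_0\ell,\qquad\Delta_i=\mathbb E_0[\ell(X_i)\mid Y]-\mathbb E_0\ell,\qquad J=\sum_{i=1}^N\mathbb E_0\Delta_i^2 .
$$
*Then $d_{\mathsf{TV}}(\mathbb P,\mathbb P_0)\le3\sqrt J+3N\epsilon$.*

*Proof.* A product measure conditioned on a product set is again a product measure. By (T1), the samples are therefore independent given $Y$. This has two consequences.

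First, write $\tilde\ell=\ell-\mathbb E_0\ell$. For $i\ne j$ we have $\Delta_i\Delta_j=\mathbb E_0[\tilde\ell(X_i)\tilde\ell(X_j)\mid Y]$. This has mean zero, because the samples are also independent unconditionally. Thus
$$
\mathbb E_0\Big(\sum_i\Delta_i\Big)^2=J.\tag{1}
$$

Second, put $u_i=\Delta_i-\epsilon$, so that $1+u_i=\mathbb E_0[\ell(X_i)\mid Y]\ge0$. The likelihood ratio of the transcript satisfies
$$
r:=\frac{\mathbb P(Y)}{\mathbb P_0(Y)}=\mathbb E_0\Big[\prod_iL(X_i)\,\Big|\,Y\Big]\ge\mathbb E_0\Big[\prod_i\ell(X_i)\,\Big|\,Y\Big]=\prod_i(1+u_i).
$$

With $u=(u_1,\dots,u_N)$, we claim that
$$
(1-r)_+\le\Big|\sum_iu_i\Big|+2\|u\|.\tag{2}
$$
If $\|u\|\ge1/2$, this holds because $r\ge0$. Otherwise every $|u_i|\le1/2$, so $\log(1+u_i)\ge u_i-u_i^2$. Then $r\ge\exp(\sum_iu_i-\|u\|^2)\ge1+\sum_iu_i-\|u\|^2$, which implies (2).

By (1), $\mathbb E_0|\sum_iu_i|\le\sqrt J+N\epsilon$. By the definition of $J$, $\mathbb E_0\|u\|\le\sqrt J+\sqrt N\epsilon$. Since $d_{\mathsf{TV}}(\mathbb P,\mathbb P_0)=\mathbb E_0(1-r)_+$, taking expectations in (2) proves the lemma. ∎

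### 3.3 A Geometric Inequality

To bound $J$, we use the classical Gaussian concentration inequality.

**Fact 2 ([3, Theorem 5.5]).** *If $X\sim\mathcal N(0,I_D)$ and $f:\mathbb R^D\to\mathbb R$ is $K$-Lipschitz with $\mathbb Ef(X)=0$, then $\mathbb Ee^{f(X)}\le e^{K^2/2}$.*

It yields the following version of the geometric inequalities of [2, 9].

**Lemma 2.** *Let $X\sim\mathcal N(0,I_D)$ and $K>0$. Let $F$ be a $K$-Lipschitz map from $\mathbb R^D$ to a finite-dimensional inner product space, with $\mathbb EF(X)=0$. If $M$ is a function of $X$ taking at most $2^b$ values, then*
$$
\mathbb E\,\big\|\mathbb E[F(X)\mid M]\big\|^2\le(2\log2)\,K^2b.
$$

The short proof is included in Appendix A.2.

### 3.4 Comparison to Prior Works

The table lists the parts of the proof in [7] and what replaces each of them.

| Task | Dudeja and Hsu [7] | This paper |
|---|---|---|
| Separating the samples | Jayram's inequality and a Hellinger information bound | Identity (1) and inequality (2) |
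| Choosing a null distribution | A mixture, a second reference measure, and an event on which the two are comparable | One Gaussian, centered at the prior mean |
| Concentration of the likelihood ratio | Hermite expansion, degree truncation and hypercontractivity | The Lipschitz estimate (4) |
| Conditioning on the transcript | Three cases, according to the probability of the transcript | One case |
| Analyzing the prior | Mixed Rademacher moments of all orders | One variance (Lemma 3) |

The cap introduces a factor $e^{O(\sqrt{\log d})}$. A factor of this kind appears in the information bound of [7] for $k$-ATPCA, but not in the one for $k$-TPCA [7, Proposition 3]. It has no effect on either theorem, since both concern polynomial scalings.

## 4 Symmetric Tensor PCA

### 4.1 Problem Formulation

The parameter space is $\mathcal V=\{V\in\mathbb R^d:\|V\|=\sqrt d\}$. The samples are
$$
X_i=\theta_V+W_i,\qquad\theta_V=\lambda d^{-k/2}\,V^{\otimes k},
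$$
where all entries of the tensors $W_1,\dots,W_N$ are independent $\mathcal N(0,1)$ variables.

### 4.2 Computational Lower Bound

**Theorem 1 (cf. [7, Theorem 1]).** *Let $k\ge2$ and $0<\lambda\lesssim1$. Let $\hat V$ be computed by a memory bounded algorithm for $k$-TPCA with*
$$N\asymp d^\eta/\lambda^2,\qquad T\asymp d^\tau,\qquad s\asymp d^\mu,$$
*where $\eta,\tau,\mu\ge0$ are constants satisfying $\eta+\tau+\mu<\lceil(k+1)/2\rceil$. Then, for every $t\in\mathbb R$,*
$$
\limsup_{d\to\infty}\;\inf_{V\in\mathcal V}\;\mathbb P_V\bigg(\frac{\langle V,\hat V\rangle^2}{\|V\|^2\|\hat V\|^2}\ge\frac{t^2}{d}\bigg)\le2e^{-t^2/2}.
$$

### 4.3 Discussion of Theorem 1

For even $k$ the exponent is optimal. As explained in [7], it is attained up to logarithmic factors by the spectral method of Hopkins et al. [10].

Even $k$ is also the case in which centering at the prior mean matters. The unit tensor $U=d^{-k/4}I_d^{\otimes k/2}$ satisfies $\langle\theta_V,U\rangle^2=\lambda^2d^{-k/2}$, so comparing with pure noise would give only the exponent $k/2$. But $\langle\theta_V,U\rangle$ is the same for every $V$, and so contributes no variance.

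### 4.4 Proof of Theorem 1

Take $\pi=\mathsf{Unif}(\{\pm1\}^d)$. The only computation specific to Tensor PCA is the following.

**Lemma 3.** *For every order-$k$ tensor $U$,*
$$\operatorname{Var}_\pi\langle V^{\otimes k},U\rangle\le k!\,d^{\lfloor(k-1)/2\rfloor}\,\|U\|^2.$$

*Proof.* For $S\subseteq[d]$, let $\mathcal J_S$ be the set of tuples $j\in[d]^k$ in which the indices occurring an odd number of times are exactly those of $S$. These sets partition $[d]^k$. Since $V_i^2=1$,
$$
\langle V^{\otimes k},U\rangle=\sum_S\Big(\sum_{j\in\mathcal J_S}U_j\Big)\prod_{i\in S}V_i.
$$
The monomials are orthonormal under $\pi$, and $S=\emptyset$ gives the mean. By the Cauchy–Schwarz inequality,
$$
\operatorname{Var}_\pi\langle V^{\otimes k},U\rangle=\sum_{S\ne\emptyset}\Big(\sum_{j\in\mathcal J_S}U_j\Big)^2\le\|U\|^2\max_{S\ne\emptyset}|\mathcal J_S|.
$$
A tuple in $\mathcal J_S$ is an ordering of the elements of $S$ together with $(k-|S|)/2$ pairs of equal indices. If $S\ne\emptyset$, the number of pairs is at most $\lfloor(k-1)/2\rfloor$. There are $d$ choices for each pair and at most $k!$ orderings. ∎

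*Proof of Theorem 1.* Since $k-\lfloor(k-1)/2\rfloor=\lceil(k+1)/2\rceil$, Lemma 3 shows that Corollary 1 applies with $\kappa=\lceil(k+1)/2\rceil$ and $\sigma^2=k!\,\lambda^2d^{-\kappa}$. Let $\mathcal E_V$ be the set of transcripts $y$ whose output $\hat V(y)$ satisfies the overlap condition in the theorem.

We may assume $t\ne0$, so that a transcript with $\hat V(y)=0$ lies in no $\mathcal E_V$. For any other $y$, put $w=\hat V(y)/\|\hat V(y)\|$. Hoeffding's inequality gives
$$
\pi\{V:y\in\mathcal E_V\}=\pi\{V:|\langle V,w\rangle|\ge|t|\}\le2e^{-t^2/2}.
$$
Therefore $\inf_V\mathbb P_V(\mathcal E_V)\le\int\mathbb P_V(\mathcal E_V)\,\pi(\mathrm dV)\le2e^{-t^2/2}+o(1)$. ∎

## 5 Asymmetric Tensor PCA

### 5.1 Problem Formulation

Now $\mathcal V$ consists of the tensors $V=V_1\otimes\dots\otimes V_k$ with $V_j\in\mathbb R^d$ and $\|V_j\|=\sqrt d$. The samples are i.i.d. $\mathcal N(\theta_V,I)$ with $\theta_V=\lambda d^{-k/2}V$.

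### 5.2 Computational Lower Bound

**Theorem 2 (cf. [7, Theorem 2]).** *Let $k\ge2$ and $0<\lambda\lesssim1$. Let $\hat V$ be computed by a memory bounded algorithm for $k$-ATPCA with $N\asymp d^\eta/\lambda^2$, $T\asymp d^\tau$ and $s\asymp d^\mu$, where $\eta,\tau,\mu\ge0$ are constants satisfying $\eta+\tau+\mu<k$. Then, for every $t\ne0$,*
$$
\limsup_{d\to\infty}\;\inf_{V\in\mathcal V}\;\mathbb P_V\bigg(\frac{\langle V,\hat V\rangle^2}{\|V\|^2\|\hat V\|^2}\ge\frac{t^2}{d^k}\bigg)\le\frac1{t^2}.
$$

### 5.3 Proof of Theorem 2

Draw $V_1,\dots,V_k$ independently and uniformly from $\{\pm1\}^d$. The entries of $V$ are centered and orthonormal, so $\langle V,U\rangle$ has mean $0$ and variance $\|U\|^2$. Hence Corollary 1 applies with $\kappa=k$ and $\sigma^2=\lambda^2d^{-k}$. For a fixed unit tensor $U$, Markov's inequality gives $\pi\{\langle V,U\rangle^2\ge t^2\}\le1/t^2$. The conclusion follows as in the proof of Theorem 1. ∎

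**Remark 1.** The proof in [7] uses tensors with one nonzero entry, which makes the hard instance a case of sparse mean estimation [4]. The proof above shows that dense random factors obey the same lower bound.

## Appendix A: Proofs of the Information Bound and the Geometric Inequality

### A.1 Proof of Proposition 1

Translating the samples preserves (T1) and (T2), so we may assume that $\bar\theta=0$. Then $\mathbb E_0$ refers to i.i.d. $\mathcal N(0,I)$ samples. Define
$$
L_V(x)=e^{\langle\theta_V,x\rangle-\|\theta_V\|^2/2},\qquad R=e^{\rho a+\rho^2/2},\qquad\ell_V=L_V\wedge R.
$$
Here $L_V$ is the density of $\mathcal N(\theta_V,I)$ with respect to $\mathcal N(0,I)$. Let $\epsilon_V$, $\Delta_{i,V}$ and $J_V$ be the quantities in Lemma 1 for the pair $(L_V,\ell_V)$.

**Step 1: The mass lost to the cap.** Under $\mathcal N(\theta_V,I)$, the variable $\log L_V$ has the law of $\|\theta_V\|Z+\|\theta_V\|^2/2$, where $Z\sim\mathcal N(0,1)$. Since $\|\theta_V\|\le\rho$, it can exceed $\log R$ only if $Z>a$. Thus
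$$
\epsilon_V=\mathbb E_0(L_V-R)_+\le\mathbb E_0\big[L_V\mathbf 1_{\{L_V>R\}}\big]\le\Pr(Z>a)\le e^{-a^2/2}.\tag{3}
$$

**Step 2: The Lipschitz estimate.** Let $F(x)\in L^2(\pi)$ be the function $V\mapsto\ell_V(x)-\mathbb E_0\ell_V$. The map $z\mapsto e^z\wedge R$ is $R$-Lipschitz on $\mathbb R$, so
$$
\|F(x)-F(x')\|_\pi^2\le R^2\int\langle\theta_V,x-x'\rangle^2\,\pi(\mathrm dV)\le R^2\sigma^2\|x-x'\|^2.\tag{4}
$$

**Step 3: Conditioning on the transcript.** Fix $i$ and condition on $(X_j)_{j\ne i}$. Then $X_i$ is still standard Gaussian, and by (T2), $Y$ is a function of $X_i$ with at most $2^b$ values. So Lemma 2 applies conditionally, with $K=R\sigma$. Together with the conditional Jensen inequality, it gives
$$
\begin{aligned}
\int\mathbb E_0\Delta_{i,V}^2\,\pi(\mathrm dV)&=\mathbb E_0\big\|\mathbb E_0[F(X_i)\mid Y]\big\|_\pi^2\\
&\le\mathbb E_0\big\|\mathbb E_0[F(X_i)\mid Y,(X_j)_{j\ne i}]\big\|_\pi^2\le(2\log2)R^2\sigma^2b.
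\end{aligned}
$$

Summing over $i$ yields $\int J_V\,\pi(\mathrm dV)\le(2\log2)R^2\sigma^2Nb$. Now average Lemma 1 over $V$, using (3) and the concavity of the square root:
$$
\int d_{\mathsf{TV}}(\mathbb P_V,\mathbb P_0)\,\pi(\mathrm dV)\le3\sqrt{2\log2}\;R\sigma\sqrt{Nb}+3Ne^{-a^2/2}.
$$
Since $3\sqrt{2\log2}<4$, the proposition follows. ∎

### A.2 Proof of Lemma 2

Let $A=\{M=m\}$ have probability $p>0$, and put $w=\mathbb E[F(X)\mid A]$. The function $f=\langle w,F\rangle/K^2$ has mean zero and is $(\|w\|/K)$-Lipschitz. Its conditional mean on $A$ is $\|w\|^2/K^2$. By Jensen's inequality and Fact 2,
$$
p\,e^{\|w\|^2/K^2}\le p\,\mathbb E[e^{f(X)}\mid A]\le\mathbb Ee^{f(X)}\le e^{\|w\|^2/(2K^2)}.
$$
Hence $\|w\|^2\le2K^2\log(1/p)$. Averaging over $m$ bounds $\mathbb E\|\mathbb E[F(X)\mid M]\|^2$ by $2K^2$ times the entropy of $M$, and this entropy is at most $b\log2$. ∎
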